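# Asymptotics for Push on Regular Expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the randomized rumour spreading protocol *push*, in which every informed node passes the rumour to a random neighbour in every round. On the complete graph with $n$ nodes the runtime is $\log_2 n+\ln n+O(1)$, and its limiting distribution is known. On graphs with a constant spectral gap it has been known only up to a constant factor.

We determine the worst-case factor for regular graphs of growing degree. If the second eigenvalue of the transition matrix is at most $\lambda<1$, then the runtime is at most $(\Lambda(\lambda)+o(1))\ln n$ for an explicit function $\Lambda$, and for every $\lambda$ there are graphs that attain this bound. The constant $\Lambda(\lambda)$ equals that of the complete graph exactly when $\lambda\le\lambda_c\approx0.677$. For $\lambda<\lambda_c$ we prove much more: if the degree exceeds a suitable power of $\ln n$, then the runtime has asymptotically the same distribution as on the complete graph.

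## 1 Introduction

*Push* is a basic randomized protocol for spreading information in a network, used for example in replicated databases [8]. It runs on a graph $G$ in synchronous rounds. At the start a single node $v$ knows a rumour, and in every round each informed node sends it to a neighbour chosen uniformly at random. The *runtime* $X(G,v)$ is the number of rounds until all nodes are informed.

For the complete graph $K_n$ this random variable is understood very precisely. We ask which other graphs behave in the same way, and how much slower *push* can be on those that do not. We answer both questions in terms of the second eigenvalue, for regular graphs of growing degree.

**Related Work.** Frieze and Grimmett [15] proved that on $K_n$ the runtime is $\log_2n+\ln n+o(\ln n)$ with high probability (whp), that is, with probability tending to one. Pittel [23] and Doerr and Künnemann [9] reduced the error to constant order. Daknama, Panagiotou and Reisser [6] then found the limiting distribution, a discrete Gumbel law that oscillates with the fractional parts of $\log_2n$ and $\ln n$. The related protocol *pull* on $K_n$ is treated in [22].

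Less is known on other graphs. The order of the runtime on hypercubes and random graphs was determined in [11], and the leading constant on random graphs and random regular graphs in [13, 14]. Bounded-degree regular graphs are slower than $K_n$ by a constant factor [10].

The closest general result is due to Panagiotou, Pérez-Giménez, Sauerwald and Sun [21]; see also [7]. They showed that the runtime is $\log_2n+\ln n+o(\ln n)$ on almost regular graphs whose nontrivial normalized eigenvalues *tend to zero*. They also showed that this fails on the hypercube, whose second eigenvalue tends to one. In between, for regular graphs with a constant spectral gap, conductance bounds [4, 16] give $O(\ln n)$ without a sharp constant.

**Results.** For a $d$-regular graph $G$ let $P$ be its adjacency matrix divided by $d$, and let $\lambda_2(G)$ be the second largest eigenvalue of $P$. Given $\lambda\in(0,1)$, define $\vartheta>0$ by $\cosh\vartheta=1/\lambda$, and for $p>0$ set
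$$w(p)=\lambda\cosh\big((2/p-1)\vartheta\big),\qquad \psi(p)=p\ln\big(1+w(p)\big).$$
The function $\psi$ extends continuously to $\psi(0)=2\vartheta$. Let
$$\alpha=\min_{0\le p\le1}\psi(p),\qquad \kappa=\max_{0\le p\le1}\frac{2-p}{\psi(p)},\qquad \Lambda=\Lambda(\lambda)=\max\Big\{1+\frac1\alpha,\ \kappa\Big\}.$$
Our main result says that $\Lambda$ is the exact worst-case constant.

**Theorem 1.1.** *Let $\lambda\in(0,1)$ and $d=d(n)\to\infty$.*

*(a) For every sequence of $d$-regular graphs $G$ on $n$ nodes with $\lambda_2(G)\le\lambda$, and every choice of start nodes, whp $X(G,v)\le(\Lambda(\lambda)+o(1))\ln n$.*

*(b) If $d=n^{o(1)}$ and $nd$ is even, then there are such graphs and start nodes with $X(G,v)=(\Lambda(\lambda)+o(1))\ln n$ whp.*

The two terms in $\Lambda$ correspond to two obstacles. Informing half of the nodes takes $\ln n/\alpha$ rounds in the worst case, and afterwards some node waits $\ln n$ rounds for a call. Alternatively, the rumour may need $\kappa\ln n$ rounds to travel from one remote part of the graph to another. Numerically, the second obstacle takes over at $\lambda\approx0.895$, and $\Lambda(0.8)\approx2.53$, $\Lambda(0.9)\approx2.90$, $\Lambda(0.99)\approx9.07$. The constant of $K_n$ is $1+1/\ln2\approx2.44$.

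Let $\lambda_c\approx0.677$ be the unique solution in $(0,1)$ of
$$\sqrt{1-\lambda^2}\,\operatorname{arccosh}(1/\lambda)=\ln2 .$$

**Corollary 1.2.** *If $\lambda\le\lambda_c$, then in Theorem 1.1(a) whp $X(G,v)=\log_2n+\ln n+o(\ln n)$. If $\lambda>\lambda_c$, then $\Lambda(\lambda)>1+1/\ln2$.*

Thus the eigenvalues need not tend to zero for *push* to be as fast as on $K_n$, and $\lambda_c$ is the sharp threshold. Below it even the distribution of the runtime is universal. To state this, let $\varphi(x)=1-(1-x)e^{-x}$, write $\varphi^{(a)}$ for its $a$-th iterate, and set
$$F(s)=\lim_{a\to\infty}\varphi^{(a)}\big(2^{s-a}\big),\qquad s\in\mathbb R .$$

**Theorem 1.3.** *Let $0<\lambda<\lambda_c$. Then there is $p\in(1,2]$ with $\psi(p)<\ln2$. Fix any such $p$ and assume that $d^{\,p-1}/\ln n\to\infty$. For every sequence of $d$-regular graphs $G$ on $n$ nodes with $\lambda_2(G)\le\lambda$, and every choice of start nodes,*
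$$\sup_{t\in\mathbb N}\Big|\Pr[X(G,v)\le t]-\exp\big(-n\,(1-F(t-\log_2n))\big)\Big|=o(1).$$
*In particular, the total variation distance between the runtimes on $G$ and on $K_n$ tends to zero.*

So the limit law of [6], with both of its oscillations, holds unchanged on all these graphs. For $\lambda<\sqrt2-1$ we may take $p=2$, and the degree condition becomes $d/\ln n\to\infty$. This covers random regular graphs with $\ln n\ll d\le n^{2/3}$, by [5]. The theorem also covers the Hamming graphs $K_q\square K_q\square K_q$, for which $\lambda_2\to2/3$. We do not claim that the degree condition is optimal, and we do not determine the distribution at $\lambda=\lambda_c$.

**Outline.** Section 2 states six lemmas and explains how they fit together. Section 3 derives the theorems from them and then proves the lemmas.

**Further Notation.** From now on $\lambda$ is fixed, $G=(V,E)$ is $d$-regular with $n$ nodes and $\lambda_2(G)\le\lambda$, and $d\to\infty$ as $n\to\infty$. We let every node, informed or not, *call* an independent uniform neighbour in every round. Only calls by informed nodes transmit the rumour. The sets of informed and uninformed nodes after round $t$ are $I_t$ and $U_t$, and $\xi_t=\mathbf 1_{I_t}$. Constants $C$ may change from line to line and never depend on $G$.

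Norms and inner products on $\mathbb R^V$ refer to counting measure. Inequalities, powers and the minimum $\wedge$ are taken pointwise, and $\delta_v=\mathbf 1_{\{v\}}$. We put
$$M=\mathrm{Id}+P,\qquad Q=M/2 .$$
On the orthogonal complement of the constants, the eigenvalues of $Q$ lie in $[0,(1+\lambda)/2]$. If $S\subseteq V$ and $u$ is supported on $S$, then
$$\langle u,Pu\rangle\le\Big(\lambda+\frac{|S|}n\Big)\|u\|_2^2,\qquad \langle\mathbf 1_{V\setminus S},P\mathbf 1_S\rangle\ge(1-\lambda)\frac{|S|(n-|S|)}n. \tag{1.1}$$
A node $v\in U_t$ is informed in the next round with probability at least $1-e^{-P\xi_t(v)}\ge P\xi_t(v)/2$. Hence
$$\mathbb E\big[|I_{t+1}|-|I_t|\ \big|\ I_t\big]\ge(1-\lambda)\,|I_t|\,|U_t|/(2n). \tag{1.2}$$

## 2 Proof Overview

If every call created a new carrier of the rumour, then the expected numbers of carriers would be multiplied by $M$ in each round. Their total would double, but they might pile up on few nodes. The central question is therefore how fast they can multiply and spread out at the same time. Call a pair $(m,\nu)$ *admissible* if
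$$0<m\le\nu\qquad\text{and}\qquad(1-p)\nu+pm<\psi(p)\quad\text{for all }p\in[0,1].$$
The first lemma says that a mass growing at rate $m$ can always be spread over a set growing at rate $\nu$.

**Lemma 2.1.** *Let $(m,\nu)$ be admissible. For every sufficiently large $L\in\mathbb N$ there is $\delta>0$ such that every $f:V\to[0,1]$ with $\|f\|_1\le\delta n$ satisfies*
$$\big\|\,(e^{-mL}M^Lf)\wedge\tfrac12e^{-\nu L}\,\big\|_1\ge\|f\|_1 .$$

The spectral gap enters through an inequality in two variables, Lemma 3.1. It uses the symmetrization and convexity idea of Ledrappier [19] and of Gouëzel, Mathéus and Maucourant [17]. The latter proved that a symmetric random walk on a group with spectral radius $1/\cosh\vartheta$ has entropy at least $2\vartheta\tanh\vartheta$. Our threshold $\lambda_c$ is the point where this quantity equals $2\ln2$. We obtain one estimate for each $p$, and combine them with Blackwell's approachability argument [2].

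The choice $m=\nu<\alpha$ controls the number of informed nodes.

**Lemma 2.2.** *Let $0<\alpha'<\alpha$, and let $N=N(n)\to\infty$ with $N\le n/2$. Then whp at least $N$ nodes are informed after $\lceil\ln N/\alpha'\rceil$ rounds.*

The choice $m=\nu/2$ controls the time needed to connect two sets.

**Lemma 2.3.** *Let $\kappa'>\kappa$. There is $C$ such that the following holds uniformly for all $A,B\subseteq V$ with $|A|=|B|=N\ge1$. If all nodes of $A$ are initially informed, then the probability that no node of $B$ is informed after $\lceil\kappa'\ln(n/N)+C\rceil$ rounds is at most $\exp(-Nn^{-o(1)})$.*

To prove this we turn Lemma 2.1 into a random path that is hard to predict on every time scale, and estimate how much two such paths overlap. This follows the spirit of Benjamini, Pemantle and Peres [1].

Together, the two lemmas say that a given set of $n^b$ nodes is reached after about $(b/\alpha+(1-b)\kappa)\ln n$ rounds. Roughly speaking, at most $n^b$ nodes are then still far from the rumour, and it takes another $b\ln n$ rounds until each of them has received a call. The sum is linear in $b$, and its maximum over $[0,1]$ is $\Lambda\ln n$. Both extreme cases occur.

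**Lemma 2.4.** *Let $d\to\infty$, $d=n^{o(1)}$ and $nd$ even. For large $n$ there are a $d$-regular graph $G$ with $\lambda_2(G)\le\lambda$ and a start node $v$ with the following property. For every $\varepsilon>0$, whp fewer than $n/2$ nodes are informed after $(1-\varepsilon)\ln n/\alpha$ rounds, and $X(G,v)\ge(1-\varepsilon)\kappa\ln n$.*

For Theorem 1.3 we follow the phases used on $K_n$ in [6, 9, 23]: doubling, iteration of $\varphi$, and coupon collecting. The new difficulty is that the number of informed nodes no longer determines the future. We show that almost every node nevertheless sees the same fraction of informed neighbours as in $K_n$.

**Lemma 2.5.** *Under the assumptions of Theorem 1.3, let $j\in\mathbb N$ be fixed and $t=\lfloor\log_2n\rfloor+j$. Then $\mathbb E\,\|P\xi_t-F(t-\log_2n)\|_1=o(n)$.*

Here we couple *push* with a branching random walk and count collisions along a random ancestral line, as was done for the hypercube in [12, 20]. The last lemma shows that clusters of uninformed nodes do not delay the end.

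**Lemma 2.6.** *Let $\lambda<\lambda_c$. There are $\delta,C>0$ such that for large $n$ the following holds. If the initial set $U$ of uninformed nodes has size at most $\delta n$, then for all $t\ge0$*
$$\mathbb E|U_t|\le e^{-t}\big(|U|+C\langle\mathbf 1_U,P\mathbf 1_U\rangle\big).$$

## 3 Proof of the Main Results

### 3.1 Proof of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1(a).* Let $1/\eta$ be a large integer, and let $0<\varepsilon<\eta$ be small in terms of $\eta$ and $\lambda$. Put $s=\lceil\eta\ln n\rceil$ and $r=\lceil n^\varepsilon\rceil$, and for $1\le i\le1/\eta$ put
$$t_i=\lceil(\Lambda-1+\eta)\ln n\rceil+is,\qquad b_i=1-i\eta .$$
We claim that for each $i<1/\eta$, whp
$$|U_{t_{i+1}}|\le n^{b_i+\eta}+n^{-\eta+\eta^2}|U_{t_i}|. \tag{3.1}$$
Given this, induction yields $|U_{t_i}|\le n^{b_i+2\eta+2i\eta^2}$. So at most $n^{4\eta}$ nodes are uninformed at time $t_{1/\eta}=(\Lambda+\eta)\ln n+O(1)$. From then on, by (1.2), their expected number shrinks by a factor $1-(1-\lambda)/4$ per round. Hence whp $O(\eta\ln n)$ further rounds suffice, where the implied constant depends only on $\lambda$. Letting $\eta\to0$ proves (a).

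To prove (3.1), write $t=t_i$ and $b=b_i$. Let $Y(v)$ be the set of nodes, including $v$, from which the calls of rounds $t+1,\dots,t+s$ would carry the rumour to $v$. These sets are independent of the first $t$ rounds, and $v\in U_{t+s}$ implies $Y(v)\subseteq U_t$. Call $v$ *small* if $|Y(v)|<r$, and *large* otherwise.

*Small nodes.* Build $Y(v)$ from $\{v\}$ by going backwards in time. In each step we add to the current set $Y$ all nodes that call into it. Their number is a sum of independent indicators with mean $\mu=\langle\mathbf 1_{V\setminus Y},P\mathbf 1_Y\rangle$. As long as $|Y|<r$, (1.1) gives $\mu\ge(1-\lambda)|Y|/2$.

If $|Y|\ge16/(1-\lambda)$, then by Chernoff's bound at least $\mu/2$ nodes are added, except with probability $e^{-\mu/8}\le1/e$. Otherwise $|Y|\le d$, so $\mu\ge|Y|(d+1-|Y|)/d\ge1$, and some node is added except with probability $1/e$. In both cases $|Y|$ grows by a factor $1+(1-\lambda)/16$, except with probability $1/e$.

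Thus $v$ can be small only if fewer than $k=\lceil C\varepsilon\ln n\rceil$ of the $s$ steps succeed. For small $\varepsilon$ this has probability at most $\binom sk e^{-(s-k)}\le n^{-\eta+\eta^2/2}$. By Markov's inequality, whp $U_t$ contains at most $n^{-\eta+\eta^2}|U_t|$ small nodes.

*Large nodes.* Let $N=r\lceil n^b/r\rceil\le2n^b$ and $t'=\lceil(b/\alpha+\eta/2)\ln n\rceil$. By Lemma 2.2, whp $I_{t'}$ contains a set $A$ of size $N$. Since $\Lambda\ge b(1+1/\alpha)+(1-b)\kappa$, we have
$$t-t'\ge\big((1-b)\kappa+\eta/2\big)\ln n-1 .$$
Condition on $I_{t'}$ and on all sets $Y(v)$. For each large $v$ fix a subset $Y'(v)\subseteq Y(v)$ of size $r$. Consider any $N/r$ large nodes whose sets $Y'(v)$ are disjoint. By Lemma 2.3, the union of these sets lies in $U_t$ with probability at most $\exp(-Nn^{-o(1)})$. There are at most $\exp(N\ln n/r)$ such families, so whp none of them is contained in $U_{t+s}$.

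A node can pass the rumour to at most $2^s$ nodes in $s$ rounds, so each $Y'(v)$ meets at most $2^sr$ of the sets $Y'(\cdot)$. A greedy selection now shows that $U_{t+s}$ contains at most $2^sN\le n^{b+\eta}$ large nodes. This proves (3.1). ∎

*Proof of Theorem 1.1(b).* A given node receives no call at all during $s=\lfloor(1-\varepsilon)\ln n\rfloor$ given rounds with probability $(1-1/d)^{ds}=n^{-1+\varepsilon+o(1)}$. These events are pairwise negatively correlated, since $1-2/d\le(1-1/d)^2$. By Chebyshev's inequality,
$$\text{on the event }|U_t|\ge n/2,\text{ whp}\quad X(G,v)>t+s. \tag{3.2}$$
Together with Lemma 2.4 this gives $X(G,v)\ge(1-2\varepsilon)\Lambda\ln n$ whp. Part (a) gives the matching upper bound. ∎

*Proof of Corollary 1.2.* The function $y\mapsto\ln(1+\lambda\cosh((2y-1)\vartheta))$ is convex, so its perspective $\psi$ is convex on $(0,\infty)$. Moreover,
$$\psi(1)=\ln2,\qquad\psi'(1)=\ln2-\vartheta\tanh\vartheta, \tag{3.3}$$
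and $\vartheta\tanh\vartheta=\sqrt{1-\lambda^2}\operatorname{arccosh}(1/\lambda)$ is strictly decreasing in $\lambda$. Hence $\alpha<\ln2$ if $\lambda>\lambda_c$, and $\alpha=\ln2$ if $\lambda\le\lambda_c$.

In the latter case, convexity of $\ln\cosh$ gives $\psi(p)\ge p\ln w(p)\ge2(1-p)\vartheta\tanh\vartheta\ge1-p$ on $(0,1]$. So $(2-p)/\psi(p)\le1/\alpha+1$, and $\Lambda=1+1/\ln2$. The lower bound on the runtime follows from $|I_t|\le2^t$ and (3.2). ∎

### 3.2 Proof of Theorem 1.3

The existence of $p$ follows from (3.3). Next we collect the properties of $F$. The map $\varphi$ is increasing on $[0,1]$, and $2x-2x^2\le\varphi(x)\le2x$. Therefore the sequence defining $F(s)$ is nonincreasing, and $0\le2^ax-\varphi^{(a)}(x)\le4^ax^2$. It follows that $F$ is well defined and nondecreasing, with
$$F(s+1)=\varphi(F(s)),\qquad2^s-4^s\le F(s)\le2^s. \tag{3.4}$$
The recursion reads $1-F(s+1)=(1-F(s))e^{-F(s)}$. So $1-F$ decays geometrically, and uniformly for $s\ge-2$ and $k\in\mathbb N$,
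$$1-F(s+k)=(1-F(s))\,e^{-k}\,\big(1+O(1-F(s))\big). \tag{3.5}$$
In particular, $1-F(s)=\Theta(e^{-s})$ for $s\ge0$.

Put $\mu_t=n(1-F(t-\log_2n))$. This is nonincreasing in $t$, and it drops by a factor of at most $e$ per round. By monotonicity it suffices to consider times $t$ with $1/R\le\mu_t\le R$, for an arbitrary fixed $R$.

Fix a large $j$ and set
$$t_0=\lfloor\log_2n\rfloor+j,\qquad u=1-F(t_0-\log_2n)=\Theta(e^{-j}),\qquad k=t-t_0,\qquad\mu=nue^{-k}.$$
Then $k=\Theta(\ln n)$, and $\mu_t=\mu(1+O(u))$ by (3.5). By Lemma 2.5, whp the set $U=U_{t_0}$ satisfies
$$|U|=(u+o(1))n,\qquad\langle\mathbf 1_U,P\mathbf 1_U\rangle=(u^2+o(1))n .$$
Condition on such a set $U$. Let $U'\subseteq U_t$ consist of the nodes of $U$ that receive no call at all in rounds $t_0+1,\dots,t$.

For fixed $\ell$, any $\ell$ given nodes receive no call in one round with probability $\prod_v(1-c_v/d)=e^{-\ell+O(1/d)}$. Here $c_v\le\ell$ is the number of them adjacent to $v$, so that $\sum_vc_v=\ell d$. Since $k/d\to0$, the $\ell$-th factorial moment of $|U'|$ is $\mu^\ell+o(1)$. The method of moments gives $\Pr[U'=\emptyset]=e^{-\mu}+o(1)$.

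By Lemma 2.6, $\mathbb E|U_t|\le\mu(1+Cu)+o(1)$. Hence
$$0\le\Pr[U'=\emptyset]-\Pr[U_t=\emptyset]\le\mathbb E|U_t|-\mathbb E|U'|\le Cu\mu+o(1).$$
Thus $\Pr[X(G,v)\le t]=e^{-\mu_t}+O(Ru)+o(1)$, and letting $j\to\infty$ proves the first claim.

That claim also applies to $K_n$, and it shows that $X(G,v)-\log_2n-\ln n$ is tight. As the runtimes are integers, the statement on total variation follows. ∎

### 3.3 Proof of Lemma 2.1

We start with the inequality that produces the function $w$. The case $p>1$ is used in Section 3.7.

**Lemma 3.1.** *For $p>0$, $p\ne1$, there are $\sigma\ge0$ and $\tau\in\mathbb R$ with $\sigma+\lambda\tau=w(p)$ such that the following holds. If $p<1$, then $\tau\le0$ and for all $a,b>0$*
$$a^{p-1}b+ab^{p-1}\ \ge\ \sigma(a^p+b^p)+2\tau(ab)^{p/2}.$$
*If $p>1$, then $\tau\ge0$ and the reverse inequality holds.*

*Proof.* Let $k=|2/p-1|$ and $r=\frac p2\ln(a/b)$. Then
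$$a^p+b^p=2(ab)^{p/2}\cosh r,\qquad a^{p-1}b+ab^{p-1}=2(ab)^{p/2}\cosh(kr).$$
Define $H$ on $[1,\infty)$ by $H(\cosh r)=\cosh(kr)$. Its derivative $k\sinh(kr)/\sinh r$ is nondecreasing in $r>0$ if $k>1$, and nonincreasing if $k<1$. So $H$ is convex for $p<1$ and concave for $p>1$.

Let $y\mapsto\sigma y+\tau$ be the tangent of $H$ at $1/\lambda=\cosh\vartheta$. This gives the two inequalities, and $\sigma+\lambda\tau=\lambda H(1/\lambda)=w(p)$. Finally, $\tau=\cosh(k\vartheta)-k\sinh(k\vartheta)\coth\vartheta$ has the sign of $\tanh\vartheta-k\tanh(k\vartheta)$. ∎

The next lemma says that a function that grows slowly under $P$ must have substantial mass at small values.

**Lemma 3.2.** *Let $0<q<1$ and $0<w'<w(q)$. There are $C,\delta_0>0$ such that the following holds. If $u\ge0$, $Pu\le w'u$, $y>0$, and $S=\{u>y\}$ has at most $\delta_0n$ elements, then*
$$\sum_{v\in S}u(v)^q\le Cy^{q-1}\|u\wedge y\|_1 .$$

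*Proof.* Let $Z=\sum_Su^q$ and $\Gamma=y^{q-1}\|u\wedge y\|_1=y^q|S|+y^{q-1}\sum_{V\setminus S}u$. Put $\tilde u=\max\{u,y\}$. Apply Lemma 3.1, with exponent $q$, to $\tilde u(v)$ and $\tilde u(v')$. Multiply by $P(v,v')/2$ and sum over all ordered pairs with at least one element in $S$.

Since $P\tilde u\le w'u+y$, the left-hand side is
$$\sum_Su^{q-1}P\tilde u+y^{q-1}\sum_{V\setminus S}P(u\mathbf 1_S)\le w'Z+(1+w')\Gamma .$$
By (1.1), applied to $u^{q/2}\mathbf 1_S$, and by Cauchy–Schwarz, the right-hand side is at least
$$\sigma Z-|\tau|\Big((\lambda+\delta_0)Z+2y^{q/2}\sum_Su^{q/2}\Big)\ge\big(w(q)-|\tau|\delta_0\big)Z-2|\tau|\sqrt{\Gamma Z}.$$
Choosing $\delta_0$ with $|\tau|\delta_0<w(q)-w'$ gives $Z\le C\Gamma$. ∎

**Lemma 3.3.** *For every $\varepsilon>0$ there are $K\in\mathbb N$ and $x_0,\delta_1>0$ with the following property. For all $p\in[0,1]$ and all $f:V\to[0,1]$ with $0<\|f\|_1\le\delta_1n$, there are $k\in\{1,\dots,K\}$ and $x\in[x_0,2^k]$ such that*
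$$\|M^kf\wedge x\|_1\ge x^{1-p}e^{(\psi(p)-\varepsilon)k}\|f\|_1 .$$

*Proof.* The statement for one value of $p$ implies it for all nearby values, with a slightly larger $\varepsilon$. By compactness we may therefore fix $p$. For $p=1$ take $k=1$ and $x=2$. The case $p=0$ follows from that of a small positive $p$, because $x^{1-p}\ge x\,2^{-pk}$.

So let $0<p<1$, which implies $w(p)>1$. Choose $s\in(2,1+w(p))$ with $s^p>e^{\psi(p)-\varepsilon}$, and then $q\in(p,1)$ with $s<1+w(q)$. Put
$$u=\sum_{k\ge1}s^{-k}M^kf,\qquad c=\frac2{s-2}.$$
Then $Pu\le(s-1)u$, $\|u\|_\infty\le c$ and $\|u\|_1=c\|f\|_1$. Let $y\in(0,1)$. If $\delta_1\le\delta_0y/c$, then Lemma 3.2 applies and gives
$$c\|f\|_1\le\|u\wedge y\|_1+c^{1-q}\sum_{u>y}u^q\le Cy^{q-1}\|u\wedge y\|_1. \tag{3.6}$$
Suppose that the assertion fails with $x_0=y$. Use this at $x=\min\{ys^k,2^k\}$ for $k\le K$, noting that $M^kf\le2^k$. We obtain
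$$\|u\wedge y\|_1\le\sum_{k\ge1}s^{-k}\|M^kf\wedge ys^k\|_1\le\Big(y^{1-p}\sum_{k\le K}s^{-pk}e^{(\psi(p)-\varepsilon)k}+\sum_{k>K}(2/s)^k\Big)\|f\|_1 .$$
The bracket is at most $C(y^{1-p}+(2/s)^K)$, with $C$ independent of $y$ and $K$. Since $q>p$, this contradicts (3.6) if we choose first $y$ small and then $K$ large. ∎

*Proof of Lemma 2.1.* We may assume $f\ne0$. Choose $\varepsilon>0$ with $(1-p)\nu+pm+2\varepsilon\le\psi(p)$ for all $p\in[0,1]$. Starting from $f_0=f$, we repeatedly choose a value of $p$, apply Lemma 3.3 to $f_i$, and set $f_{i+1}=(M^kf_i\wedge x)/x$. To this step we assign
$$\Delta_1=\ln\frac{\|f_{i+1}\|_1}{\|f_i\|_1}-(\nu+\varepsilon)k,\qquad\Delta_2=\ln\frac{x\|f_{i+1}\|_1}{\|f_i\|_1}-(m+\varepsilon)k .$$
The lemma gives $(1-p)\Delta_1+p\Delta_2\ge0$. The ratio $\|f_{i+1}\|_1/\|f_i\|_1$ lies between $2^{-K}$ and $2^K/x_0$. Hence $|\Delta_1|,|\Delta_2|\le R$ for a constant $R$ independent of $L$. Also, if $\delta$ is small in terms of $L$, the size condition of Lemma 3.3 holds during the first $L+1$ steps.

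Let $y_1,y_2\ge0$ be the negative parts of the sums of all previous values of $\Delta_1$ and $\Delta_2$. We choose $p$ so that $(y_1,y_2)$ is a multiple of $(1-p,p)$. After the step, the new value of $y_1^2+y_2^2$ is at most
$$(y_1-\Delta_1)^2+(y_2-\Delta_2)^2\le y_1^2+y_2^2+2R^2 .$$
So both sums stay above $-R\sqrt{2L}$ for $L$ steps.

Stop at the last index $i$ at which the sum $t$ of the chosen values of $k$ is at most $L$. Then $t>L-K$. Let $\Pi$ be the product of the chosen values of $x$. For large $L$ we get
$$\|f_i\|_1\ge2e^{\nu L}\|f\|_1,\qquad\Pi\|f_i\|_1\ge e^{mL}\|f\|_1 .$$
Since $M^Lf\ge M^tf\ge\Pi f_i$ and $f_i\le1$, the norm in the lemma is at least
$$\min\{e^{-mL}\Pi,\ \tfrac12e^{-\nu L}\}\,\|f_i\|_1\ge\|f\|_1. \qquad∎$$

### 3.4 Proof of Lemma 2.2

Over a bounded number of rounds, *push* follows the map
$$\Phi z=1-(1-z)e^{-Pz},\qquad z\in[0,1]^V .$$
This map is monotone and acts on constants as $\varphi$. It satisfies
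$$z\le\Phi z,\qquad1-e^{-Mz}\le\Phi z\le Mz,\qquad|\Phi z-\Phi z'|\le M|z-z'|. \tag{3.7}$$

**Lemma 3.4.** *Start push with an informed set $A$, and put $z_t=\Phi^t\mathbf 1_A$ and $\zeta_t=M^t\mathbf 1_A$. For each fixed $t$ there is $C$ such that*

*(a) $\operatorname{Var}\langle a,\xi_t\rangle\le C\|a\|_\infty\langle a,\zeta_t\rangle$ for all $a\ge0$;*

*(b) $|\mathbb E\xi_t-z_t|\le Cd^{-1/2}\zeta_t$;*

*(c) $\mathbb E|P\xi_t(v)-Pz_t(v)|\le Cd^{-1/2}$ for all $v$.*

*Proof.* A union bound in each round gives $\mathbb E\xi_t\le\zeta_t$, for every initial set.

For (a) we use the Efron–Stein inequality $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i')_+^2$, where $Z_i'$ arises from $Z$ by resampling the $i$-th independent variable [3, Thm. 3.1]. Resampling the call of $v$ in round $s$ matters only if $v\in I_{s-1}$. It decreases $\langle a,\xi_t\rangle$ by at most the $a$-weight of the nodes reached, in rounds $s+1,\dots,t$, from the original target $v'$. This weight is at most $2^t\|a\|_\infty$, and its conditional mean is at most $M^{t-s}a(v')$. So round $s$ contributes at most
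$$2^t\|a\|_\infty\langle P\zeta_{s-1},M^{t-s}a\rangle\le2^t\|a\|_\infty\langle\zeta_t,a\rangle .$$

For (b) fix $v$ and let $Y=P\xi_t(v)$. By (a), $\operatorname{Var}Y\le CP\zeta_t(v)/d$. We have
$$1-\mathbb E\xi_{t+1}(v)=\mathbb E\big[(1-\xi_t(v))(1-1/d)^{dY}\big].$$
Replacing $(1-1/d)^{dY}$ by $e^{-Y}$ costs at most $\mathbb EY/d$. Replacing $e^{-Y}$ by $e^{-\mathbb EY}$ costs at most $\operatorname{Var}Y+(\zeta_t(v)\operatorname{Var}Y)^{1/2}$, by Taylor's theorem and Cauchy–Schwarz. Hence $|\mathbb E\xi_{t+1}-\Phi(\mathbb E\xi_t)|\le Cd^{-1/2}\zeta_{t+1}$, and (b) follows by induction from (3.7).

Part (c) follows from (a), (b) and $\zeta_t\le2^t$. ∎

*Proof of Lemma 2.2.* Choose $\alpha'<\alpha''<\nu<\alpha$. The pair $(\nu,\nu)$ is admissible. Take $L$ as in Lemma 2.1 and so large that $e^{\nu L}>2e^{\alpha''L}$, and put $\eta=2^{-L}/L$.

For $f:V\to[0,1]$, the lower bound in (3.7) gives
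$$\Phi^L(\eta f)\ge\Big(1-\frac1{2L}\Big)^L\eta M^Lf\ge\eta f',\qquad\text{where }f'=\tfrac12(M^Lf\wedge1).$$
If $\|f\|_1\le\delta n$, then $\|f'\|_1\ge\frac12e^{\nu L}\|f\|_1$ by Lemma 2.1. Iterating a bounded number of times, we find constants $T$ and $\delta'>0$ such that
$$\|\Phi^T\mathbf 1_A\|_1\ge3e^{\alpha''T}|A|\qquad\text{whenever }|A|\le\delta'n .$$
By Lemma 3.4 and Chebyshev's inequality, an informed set $A$ of such a size grows by a factor $e^{\alpha''T}$ in $T$ rounds, except with probability $C/|A|$.

For each fixed $j$ we have $|I_j|=2^j$ whp, since $d\to\infty$. From then on the failure probabilities form a geometric series. So with probability $1-C2^{-j}-o(1)$, at least $\min\{N,\delta'n\}$ nodes are informed after $j+T+\ln N/\alpha''$ rounds. By (1.2), the expected time to go from $\delta'n$ to $n/2$ informed nodes is $O(1)$. Since $N\to\infty$ and $j$ is arbitrary, the lemma follows. ∎

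### 3.5 Proof of Lemma 2.3

A *path* is a sequence $\pi=(\pi_0,\dots,\pi_T)$ in which consecutive nodes are equal or adjacent. It is *open* if $\pi_{s-1}$ calls $\pi_s$ in round $s$ whenever these two nodes differ. This has probability
$$\operatorname{wt}(\pi)=\prod_{s=1}^TM(\pi_{s-1},\pi_s).$$
Two paths *meet* at time $s$ if $\pi_s=\pi'_s$. Let $D(\pi,\pi')=d^{\,i}$, where $i$ counts the rounds in which both paths traverse the same edge in the same direction. Both paths are open with probability at most $\operatorname{wt}(\pi)\operatorname{wt}(\pi')D(\pi,\pi')$. Paths that never meet depend on disjoint sets of calls.

We use the following form of Suen's inequality.

**Theorem 3.5** (Janson [18, Thm. 3]). *Let $(\chi_i)$ be finitely many indicator variables with a dependency graph $\sim$, meaning that disjoint subfamilies with no edge between them are independent. Put $\bar\mu=\sum_i\mathbb E\chi_i$, $\bar\delta=\max_i\sum_{j\sim i}\mathbb E\chi_j$ and $\bar\Delta=\sum_{\{i,j\}:i\sim j}\mathbb E\chi_i\chi_j$. Then*
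$$\Pr\Big[\sum_i\chi_i=0\Big]\le\exp\Big(-\min\Big\{\frac{\bar\mu^2}{8\bar\Delta},\frac{\bar\mu}{6\bar\delta},\frac{\bar\mu}2\Big\}\Big).$$

Set $m=1/\kappa'$ and $\nu=2m$. This pair is admissible. Fix $L$ and $\delta$ as in Lemma 2.1. Put $N_i=\lceil Ne^{\nu Li}\rceil$, let $J$ be the first index with $N_J>\delta n$, and let $T=JL$. Then
$$T\le\frac1\nu\ln\frac nN+L,\qquad e^{\nu T}\ge\frac{\delta n}{2N}. \tag{3.8}$$
We divide the first $T$ rounds into $J$ *blocks* of $L$ rounds.

**Lemma 3.6.** *There is a random path $\pi$ of length $T$ with $\pi_0$ uniform on $A$, and a filtration $(\mathcal F_i)$ such that $\mathcal F_i$ determines $\pi$ up to time $iL$, with the following properties.*

*(a) Given $\mathcal F_i$, the path follows any given segment $\gamma$ in block $i+1$ with probability at most $e^{-mL}\operatorname{wt}(\gamma)$.*

*(b) For all $v$ and $i\le j\le J$, we have $\Pr[\pi_{jL}=v]\le1/N_j$ and $\Pr[\pi_{jL}=v\mid\mathcal F_i]\le2e^{-\nu L(j-i)}$.*

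*Proof.* For every set $S$ with $|S|\le\delta n$ there is a stochastic matrix $g_S$, with rows indexed by $S$ and columns by $V$, such that
$$g_S\le e^{-mL}M^L,\qquad\sum_{v\in S}g_S(v,v')\le\tfrac12e^{-\nu L}\quad\text{for all }v' .$$
Indeed, consider the corresponding flow network, with capacity $1$ from the source to each row. Its minimum cut is
$$\min_{S'\subseteq S}\Big(|S\setminus S'|+\big\|(e^{-mL}M^L\mathbf 1_{S'})\wedge\tfrac12e^{-\nu L}\big\|_1\Big),$$
and this is at least $|S|$ by Lemma 2.1. So the max-flow min-cut theorem provides $g_S$.

We construct $\pi$ together with random sets $A_i$ of size $N_i$, starting with $A_0=A$. We maintain that, given $A_0,\dots,A_i$, the node $\pi_{iL}$ is uniform on $A_i$. Choose $\pi_{(i+1)L}$ according to $g_{A_i}(\pi_{iL},\cdot)$. Then choose the segment between these two nodes with probability proportional to its weight. This gives (a).

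Given $A_0,\dots,A_i$, the law of $\pi_{(i+1)L}$ has point probabilities at most $e^{-\nu L}/(2N_i)\le1/N_{i+1}$. It is therefore a mixture of uniform distributions on sets of size $N_{i+1}$. Fix such a mixture, depending only on $i$ and $A_i$, and draw $A_{i+1}$ from its conditional distribution given $\pi_{(i+1)L}$. This maintains the uniformity, and so proves the first part of (b).

Let $\mathcal F_i$ be generated by $A_0,\dots,A_i$ and the path up to time $iL$. The future depends on $\mathcal F_i$ only through $A_i$ and $\pi_{iL}$. Hence
$$\Pr[\pi_{jL}=v\mid\mathcal F_i]\le N_i\Pr[\pi_{jL}=v\mid A_i]\le N_i/N_j\le2e^{-\nu L(j-i)}. \qquad∎$$

Next we compare this random path with a fixed path $\pi'$ of length $T$. A block is *shared* if the paths meet at all of its $L+1$ times, *free* if they meet at none, and *mixed* otherwise. The *pattern* of the pair is the sequence of these types. For a given pattern define
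$$x(v)=\mathbb E\big[D(\pi,\pi')\,;\ \text{the pair has this pattern and }\pi_T=v\big].$$

**Lemma 3.7.** *If the paths do not meet in the pattern, then $\|x\|_1\le1$ and $\|x\|_\infty\le1/(\delta n)$. Otherwise, suppose that there are $j$ mixed blocks and that the final run of free blocks consists of $\ell\ge0$ rounds. Then*
$$\|x\|_1\le\beta:=C^{j}e^{-m(T-\ell)}/N,\qquad\|x\|_\infty\le2e^{-\nu\ell}\beta .$$

*Proof.* The first claim follows from Lemma 3.6(b). For the second we expose the blocks in order. By Lemma 3.6(a), a shared block contributes a factor of at most $e^{-mL}$, since its part of $D$ cancels its weight. If the first block is shared, the starting point contributes a further factor $1/N$.

A run of free blocks can only be followed by a mixed block. So consider a mixed block together with the maximal run of $i\ge0$ free blocks before it. By Lemma 3.6(b), the node at which $\pi$ enters the mixed block has conditional point probabilities at most $2e^{-\nu Li}\le2e^{-mLi}$. If the run starts at time $0$, they are at most $e^{-mLi}/N$.

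Let $\gamma'$ be the segment of $\pi'$ in this block. Then
$$\sum_{\gamma\text{ meets }\gamma'}\operatorname{wt}(\gamma)D(\gamma,\gamma')\le(L+1)3^L. \tag{3.9}$$
To see this, choose a meeting time and extend $\gamma$ in both directions. Each step has total weight at most $2+1$, where the $1$ accounts for following $\gamma'$ along an edge.

So the run and the mixed block together contribute at most $Ce^{-mL(i+1)}$, with a further factor $1/N$ if they come first. Multiplying gives the bound on $\|x\|_1$. Applying Lemma 3.6(b) to the final $\ell$ rounds gives the bound on $\|x\|_\infty$. ∎

*Proof of Lemma 2.3.* If $J=0$, the paths of Lemma 3.6 are single nodes, and Lemma 3.7 holds with $j=\ell=0$. Let $\mu_A$ and $\mu_B$ be the laws of the random paths from $A$ and from $B$. The laws $\rho_A,\rho_B$ of their endpoints are bounded by $1/(\delta n)$. Fix $k$ with $((1+\lambda)/2)^k\le\delta/2$.

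Split a path $\pi$ of length $T'=2T+k$ into its first $T$ rounds $\pi^A$, the next $k$ rounds $\gamma$, and the reversal $\pi^B$ of its last $T$ rounds. Define
$$\mu(\pi)=n\,\mu_A(\pi^A)\,2^{-k}\operatorname{wt}(\gamma)\,\mu_B(\pi^B).$$
This measure is supported on paths from $A$ to $B$. Its total mass is $n\langle\rho_A,Q^k\rho_B\rangle$, which lies in $[1/2,1/\delta]$ by the spectral gap. By Lemma 3.6(a) and (3.8),
$$\mu(\pi)\le nN^{-2}e^{-2mT}\operatorname{wt}(\pi)\le\frac2{\delta N}\operatorname{wt}(\pi).$$
Give each path an independent coin with success probability $\delta N\mu(\pi)/(2\operatorname{wt}(\pi))$. Let $\chi_\pi$ indicate that $\pi$ is open and its coin succeeds. Joining paths that meet gives a dependency graph, and $\bar\mu=\Theta(N)$.

For every node $v$ and time $s$ we have $\mu(\pi_s=v)\le C/N$. For $s\le T$ this follows from Lemma 3.6, applied at the start of the block containing $s$, together with $nQ^k\rho_B\le1/\delta$. The last $T$ rounds are symmetric, and at the middle times the mass is at most $1/(\delta^2n)$. Hence $\bar\delta\le C\ln n$.

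It remains to prove
$$\sum_{\pi,\pi'\text{ meet}}\mu(\pi)\mu(\pi')D(\pi,\pi')\le\frac{n^{o(1)}}N. \tag{3.10}$$
This gives $\bar\Delta\le Nn^{o(1)}$. The lemma then follows from Theorem 3.5, because $T'\le\kappa'\ln(n/N)+C$.

A *merge* is a round before which two paths are at different nodes and after which they are at the same node. Let $j_0=\lceil\ln n/\sqrt{\ln d}\rceil$. In the sum of $\operatorname{wt}(\pi)\operatorname{wt}(\pi')D(\pi,\pi')$ over pairs, each round contributes a factor of at most $5$. A merge contributes at most $\max_{v\ne v'}M^2(v,v')\le3/d$. So the pairs with at least $j_0$ merges contribute at most
$$Cn^2\,10^{T'}(3/d)^{j_0}=O(n^{-2})$$
to (3.10).

All other pairs have at most $2j_0$ mixed blocks in their two outer parts. Since $j_0=o(\ln n)$, they have only $n^{o(1)}$ possible patterns. Fix $\pi'$ and the patterns of both outer parts, and let $x_A,x_B$ be the vectors from Lemma 3.7. The sum over $\pi$ is at most $n\langle x_A,Rx_B\rangle$. Here the matrix $R$ sums $2^{-k}\operatorname{wt}(\gamma)D(\gamma,\gamma')$ over middle segments with given endpoints, so its row and column sums are at most $3^k$. There are three cases.

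If the paths meet in both outer parts, use the $\ell^\infty$ bound on the side with the longer final free run, and the $\ell^1$ bound on the other side. Since $\nu=2m$, (3.8) gives
$$n\langle x_A,Rx_B\rangle\le n^{o(1)}\,nN^{-2}e^{-2mT}\,e^{m(\ell_A+\ell_B)-\nu\max\{\ell_A,\ell_B\}}\le n^{o(1)}/N .$$
If they meet in exactly one outer part, use the $\ell^1$ bound there and the bound $1/(\delta n)$ on the other side. This again gives $n^{o(1)}/N$.

If they meet only in the middle, the argument for (3.9) bounds the sum by $n(\delta n)^{-2}(k+1)3^k\le C/N$.

Summing over the patterns and over $\pi'$ proves (3.10). ∎

### 3.6 Proof of Lemma 2.4

The graph consists of an expander with two funnels attached. Let $a=e^\vartheta/(2\cosh\vartheta)>1/2$ and $d_-=\lfloor(1-a-d^{-1/4})d\rfloor$.

*Construction.* A *funnel* has layers $V_0,V_1,\dots$, where $|V_0|=d$. Once $V_j$ is built, give each of its nodes enough forward half-edges to make its degree $d$. Let $E_j$ be the number of these half-edges. Create a layer $V_{j+1}$ of $\lceil E_j/d_-\rceil$ nodes. List the half-edges node by node, and attach them to the nodes of $V_{j+1}$ in cyclic order.

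The layer sizes do not decrease, so they are at least $d$ and no multiple edges arise. Every node of $V_{j+1}$ has $d_-$ or $d_--1$ neighbours in $V_j$. Moreover, $E_0=d^2$ and $E_{j+1}=(e^{2\vartheta}+o(1))E_j$. We stop at the last $J$ with $E_J\le n/8$. Then $J=(1+o(1))\ln n/(2\vartheta)$, and the funnel has $O(n/d)$ nodes.

Take two copies of the funnel, with layers $V_j$ and $V_j'$. On the remaining nodes, which we call the *core*, take a $d$-regular graph $H$ with $\lambda_2(H)=o(1)$. Such a graph exists, because a random $d$-regular graph on $n'$ nodes with $d\le n'^{\,2/3}$ has $\lambda_2=O(d^{-1/2})$ whp [5].

A maximal matching of $H$ has at least $|V(H)|/4\ge E_J$ edges. Delete $E_J$ of them. Attach one endpoint of each deleted edge to a free half-edge of the first funnel, and the other endpoint to a free half-edge of the second. The resulting graph $G$ is simple and $d$-regular. The start node is any node of $V_0$.

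*Second eigenvalue.* Let $P_1$ be the restriction of $P$ to the funnels. Apply it to the positive vector that equals $e^{-\vartheta j}$ on the $j$-th layers. Since $ae^{-\vartheta}+(1-a)e^\vartheta=\lambda$ and $e^{-\vartheta}<\lambda$, this vector is multiplied pointwise by at most $\lambda-2d^{-1/4}\sinh\vartheta$. By the Schur test, this number bounds $\|P_1\|$.

The matrix $P$ differs from the direct sum of $P_1$ and the transition matrix of $H$ by a matching and a union of disjoint stars. This difference has norm at most $d^{-1}+d^{-1/2}$. Weyl's inequality gives $\lambda_2(G)\le\lambda$ for large $n$.

*Runtime.* Fix $p\in(0,1)$ and put $\theta=2\vartheta(1-p)/p$. Then
$$ae^\theta+(1-a)e^{-\theta}=ae^{-\theta-2\vartheta}+(1-a)e^{\theta+2\vartheta}=w(p)>1 .$$
Define $h_0$ to be $e^{\theta j}$ on $V_j$, $e^{\theta(J+1)}$ on the core, and $e^{\theta(J+1)+(\theta+2\vartheta)(J+1-j)}$ on $V_j'$. A core node has at most one neighbour outside the core. Hence $Ph_0\le(w(p)+o(1))h_0$ outside $V_0$.

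For a large constant $C$, the vector $h=h_0+C$ satisfies this inequality everywhere, since $e^\theta+C\le w(p)(1+C)$. Therefore
$$\mathbb E\langle h,\xi_t\rangle\le(1+C)\big(1+w(p)+o(1)\big)^t=(1+C)\,e^{t(\psi(p)/p+o(1))}.$$

On the core, $h=n^{(1-p)/p+o(1)}$. So after $(1-\varepsilon)\ln n/\psi(p)$ rounds the expected number of informed core nodes is at most $n^{1-\varepsilon/p+o(1)}$, and whp $|I_t|=o(n)$.

On $V_0'$, $h=n^{(2-p)/p+o(1)}$. So after $(1-\varepsilon)(2-p)\ln n/\psi(p)$ rounds, whp no node of $V_0'$ is informed. Choosing $p$ nearly optimal in each of these two statements proves the lemma. ∎

### 3.7 Proof of Lemma 2.5

We first need a counterpart of Lemma 3.2 for $p>1$.

**Lemma 3.8.** *Let $p>1$ and $w(p)<w'<1$. There is $C$ such that for all $f\ge0$ and $k\ge0$ there is a vector $r_k$ with*
$$P^kf\le C\|f\|_1/n+r_k,\qquad0\le r_k\le P^kf,\qquad\|r_k\|_p\le Cw'^k\|f\|_p .$$
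*The same holds with $Q$ in place of $P$ and $(1+w')/2$ in place of $w'$.*

*Proof.* Choose $w(p)<w_1<w_2<w'$. By Lemma 3.1 and (1.1) there is $\delta>0$ such that every $u\ge0$ supported on at most $\delta n$ nodes satisfies
$$\langle u^{p-1},Pu\rangle\le\sigma\|u\|_p^p+\tau\langle u^{p/2},Pu^{p/2}\rangle\le w_1\|u\|_p^p .$$
Let $\ell$ be a large constant, and put
$$r_k=\Big(P^kf-\frac{(\ell+1)\|f\|_1}{\delta n}\Big)_+ .$$
Then $r_{k+1}\le Pr_k$, and each $r_k$ is supported on at most $\delta n/(\ell+1)$ nodes.

The vector $u=\sum_{j=0}^\ell w_2^{-j}r_{k+j}$ satisfies $u\le r_k+Pu/w_2$. Taking the inner product with $u^{p-1}$ and using Hölder's inequality gives $(1-w_1/w_2)\|u\|_p\le\|r_k\|_p$. Hence, if $\ell$ is large enough,
$$\|r_{k+\ell}\|_p\le w_2^\ell\|u\|_p\le w'^\ell\|r_k\|_p .$$
As $\|r_k\|_p$ is nonincreasing in $k$, the claim for $P$ follows. The claim for $Q$ follows from the binomial expansion of $Q^k$. ∎

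Let $W_t=2|I_t|-|I_{t+1}|$ be the number of wasted calls in round $t+1$.

**Lemma 3.9.** *Let $p\in(1,2]$ satisfy $\psi(p)<\ln2$. Then for all $t$,*
$$\mathbb EW_t\le C2^t\big(2^t/n+d^{1-p}\big).$$

*Proof.* Consider particles, starting with one at the start node. In each round every particle splits into a copy that stays and a copy that moves to a uniform neighbour. After $t$ rounds the particles are indexed by words in $\{0,1\}^t$, where the letter $1$ means a move.

Couple this with *push* by designating one particle at every informed node and letting its moving copy follow the call of that node. Then $W_t$ is at most the number of particles that move in round $t+1$ and afterwards share their node with another particle. There are $2^t$ moving particles. So it suffices to show that a uniformly random one shares its node with probability at most $C(2^t/n+d^{1-p})$.

Its twin from the last split is at a different node. For $1\le k\le t$, consider the particles whose words first differ from its word in position $t+1-k$. Just after that split, let the chosen line be at $v$ and the other line at $v'$. One of these two nodes is the position $v_0$ of the common ancestor, and the other is a uniform neighbour of $v_0$.

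Given $v$ and $v'$, the final position of the chosen particle has law $a=Q^{k-1}P\delta_v$. It is independent of the particles under consideration, whose expected numbers are
$$M^k\delta_{v'}=\delta_{v'}+b,\qquad\text{where }b=\sum_{i<k}M^iP\delta_{v'} .$$
So the probability of sharing a node with one of them is at most $\mathbb E[a(v')+\langle a,b\wedge1\rangle]$. By the spectral gap,
$$\mathbb E[a(v')\mid v_0]=\langle P\delta_{v_0},Q^{k-1}P\delta_{v_0}\rangle\le\frac1n+\frac1d\Big(\frac{1+\lambda}2\Big)^{k-1}.$$

For the second term, choose $w'>w(p)$ with $(1+w')^p<2$. Since $\|P\delta_v\|_p=d^{1/p-1}$, Lemma 3.8 gives $a\le C/n+r$ and $b\le C2^k/n+r'$, where $r,r'\ge0$, $\|r'\|_1\le2^k$ and
$$\|r\|_p\le C\Big(\frac{1+w'}2\Big)^kd^{1/p-1},\qquad\|r'\|_p\le C(1+w')^kd^{1/p-1}.$$
Using $r'\wedge1\le r'^{\,p-1}$ and Hölder's inequality,
$$\langle a,b\wedge1\rangle\le\frac{C2^k}n+\langle r,r'^{\,p-1}\rangle\le\frac{C2^k}n+C\Big(\frac{(1+w')^p}2\Big)^kd^{1-p}.$$
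Summing over $k\le t$ completes the proof. ∎

*Proof of Lemma 2.5.* We have $2^t-|I_t|=\sum_{s<t}2^{t-1-s}W_s$. Furthermore, with $y=P\xi_t$, the Bonferroni inequalities give
$$\mathbb E[W_t\mid I_t]\ge\sum_v\big(y(v)-1+(1-1/d)^{dy(v)}\big)\ge\frac13\sum_v\Big(y(v)^2-\frac{y(v)}d\Big).$$
By Lemma 3.9 and the assumption $d^{1-p}\ln n\to0$, it follows that for $t\le\log_2n$
$$\mathbb E\big[2^t-|I_t|\big]\le C4^t/n+o(n),\qquad\mathbb E\|P\xi_t\|_2^2\le C4^t/n+o(n). \tag{3.11}$$

Fix a large integer $K$, and then $L$ with $((1+\lambda)/2)^L\le2^{-K}$. The constants $C$ below do not depend on $K$ or $L$. Put
$$t_1=\lfloor\log_2n\rfloor-K,\qquad t_0=t_1-L,\qquad\rho=2^{t_1}/n\le2^{-K},$$
and let $\xi=\xi_{t_0}$, $\bar\xi=|I_{t_0}|/n$ and $z=\Phi^L\xi$. We show that $z$ is almost constant.

First, $z\le M^L\xi$. So Lemma 3.4(b) and (3.11) give
$$\mathbb E\|M^L\xi-z\|_1\le2^{t_1}-\mathbb E|I_{t_1}|+o(n)\le C\rho^2n+o(n).$$
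Second, $M^L\xi-2^L\bar\xi=(\xi-\bar\xi)+\sum_{i<L}M^i(P\xi-\bar\xi)$, and the spectral gap gives
$$\|M^i(P\xi-\bar\xi)\|_1\le\sqrt n\,(1+\lambda)^i\|P\xi\|_2 .$$
By (3.11), therefore,
$$\mathbb E\|M^L\xi-2^L\bar\xi\|_1\le C\Big(\frac{1+\lambda}2\Big)^L\rho n+o(n).$$
Third, $\mathbb E|2^L\bar\xi-\rho|\le C\rho^2+o(1)$ by (3.11), and $|\rho-F(\log_2\rho)|\le\rho^2$ by (3.4). Altogether,
$$\mathbb E\|z-F(\log_2\rho)\|_1\le C4^{-K}n+o(n).$$

Now let $t=\lfloor\log_2n\rfloor+j$ and apply $\Phi$ another $K+j$ times. By (3.7), each application at most doubles $\ell^1$ distances. By (3.4), the constant $F(\log_2\rho)$ becomes $F(t-\log_2n)$. Lemma 3.4(c), started at time $t_0$, then gives
$$\mathbb E\|P\xi_t-F(t-\log_2n)\|_1\le C2^{j-K}n+o(n).$$
Since $K$ is arbitrary, the lemma follows. ∎

### 3.8 Proof of Lemma 2.6

Write $\mathcal E(U)=\langle\mathbf 1_U,P\mathbf 1_U\rangle$. Since $e^y\le1+2y$ on $[0,1]$,
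$$\mathbb E\big[|U_{t+1}|\ \big|\ U_t\big]\le\sum_{v\in U_t}e^{-1+P\mathbf 1_{U_t}(v)}\le e^{-1}\big(|U_t|+2\mathcal E(U_t)\big).$$
Hence $e^t\,\mathbb E|U_t|\le|U|+2\sum_{s<t}e^s\,\mathbb E\,\mathcal E(U_s)$. As $U_s$ only shrinks, it suffices to find a constant $T$ such that
$$\mathbb E\,\mathcal E(U_T)\le e^{-1.02T}\mathcal E(U)\qquad\text{whenever }|U|\le\delta n. \tag{3.12}$$

Let $z_s=\Phi^s\mathbf 1_{V\setminus U}$ and $B_s=\{v\in U:Pz_s(v)<3/4\}$. These sets decrease, and $|B_0|\le4\mathcal E(U)$. We claim that
$$|B_s|\le Ce^{-1.05s}|B_0|\qquad\text{for all }s\ge0. \tag{3.13}$$

Outside $B_0$ we have $z_1\ge1/2$. Let $\ell\ge2$. If $0\le z\le1/\ell$, then $\Phi z\ge1-e^{-Pz}\ge(1-\frac1{2\ell})Pz$. Starting from $\frac1{2\ell}\mathbf 1_{V\setminus B_0}$ and using monotonicity, we obtain
$$z_{1+\ell}\ge\frac1{4\ell}P^\ell\mathbf 1_{V\setminus B_0}.$$
Since $\lambda<0.68$, we have $w(4)^4=(\lambda(1+\lambda)/2)^2<1/3$. So if $\delta$ is small, Lemma 3.8 with $p=4$ shows that $P^\ell\mathbf 1_{B_0}>1/2$ on at most $C3^{-\ell}|B_0|$ nodes. On all other nodes, $z_{1+\ell}\ge1/(8\ell)$.

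Next we amplify this lower bound. If $z\ge y$ outside a set $S$, then $\Phi z\ge1-(1-y)e^{-y/2}$ outside $S\cup\{P\mathbf 1_S>1/2\}$, and this set has size at most $3|S|$. After $O(\ln\ell)$ such steps the lower bound exceeds $7/8$, outside a set $S'$ of size at most $\ell^{O(1)}3^{-\ell}|B_0|$. Then $Pz\ge(7/8)^2>3/4$, except on the at most $8|S'|$ nodes where $P\mathbf 1_{S'}>1/8$. Since $\ln3>1.05$, this proves (3.13).

Let $q=1-z_T$. This vector is supported on $U$, and $q(v)\le e^{-3(T-s)/4}$ whenever $v\notin B_s$ and $s\le T$. Group the nodes of $B_0$ by the last $s<T$ with $v\in B_s$. Then (3.13) gives
$$\langle q,Pq\rangle\le\sum_{v\in U}q(v)^2P\mathbf 1_U(v)\le e^{-3T/2}\mathcal E(U)+\sum_{s<T}|B_s|e^{-3(T-s-1)/2}\le Ce^{-1.05T}\mathcal E(U).$$
Fix $T$ so large that the right-hand side is at most $\frac12e^{-1.02T}\mathcal E(U)$.

Finally, two distinct nodes $v,v'\in U_s$ both remain uninformed in round $s+1$ with conditional probability at most $\exp(-P\xi_s(v)-P\xi_s(v'))$. By Lemma 3.4(c) and induction on $s$,
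$$\Pr[v,v'\in U_T]\le q(v)q(v')+Cd^{-1/2}.$$
Multiplying by $P(v,v')$ and summing over $v,v'\in U$ gives $\mathbb E\,\mathcal E(U_T)\le\langle q,Pq\rangle+Cd^{-1/2}\mathcal E(U)$. For large $n$ this proves (3.12), and hence the lemma. ∎
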